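\documentclass[11pt,a4paper]{article}
\usepackage{amssymb,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\newenvironment{proof}{\noindent{\it Proof.} }{\hfill$\Box$\par\medskip}

\def\E{\mathrm E}
\def\P{\mathrm P}
\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\1{{\bf 1}}

\begin{document}
\title{A short proof of long memory for projective stochastic equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Grublyt\.e and Surgailis introduced projective stochastic equations and proved that their
solutions can have hyperbolically decaying covariances and partial sums converging to
fractional Brownian motion. We derive both of their long memory theorems, under the original
hypotheses, from a single dominated convergence argument. Applied to the solution, it gives
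the covariance asymptotics. Applied to the solution minus a linear process, it shows that the
nonlinear part of the partial sums is negligible. No limit theory of linear processes is
assumed. A direct proof of the existence and uniqueness theorem is included.
\end{abstract}

\section{Introduction}

Long memory of a stationary sequence $\{X_t, t\in\Z\}$ with finite variance means that its
covariances are not absolutely summable; see the monograph \cite{GKS}. The standard example is
the linear process $X_t=\sum_{s\le t}b_{t-s}\zeta_s$, where the innovations $\zeta_s$ are
i.i.d.\ with zero mean and unit variance, and $k^{1-d}b_k\to m$ for some $m\in\R$ and
$0<d<1/2$. This process satisfies
\begin{equation}\label{cov}
t^{1-2d}\,\E X_0X_t\ \to\ m^2B(d,1-2d),\qquad t\to\infty,
\end{equation}
and
\begin{equation}\label{fclt}
n^{-H}\sum_{t=1}^{[n\tau]}X_t\ \to_{D[0,1]}\ |m|\,\sigma_d B_H(\tau),\qquad n\to\infty,
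\end{equation}
see \cite{Dav}, \cite{GKS}. Here and below $B(\cdot,\cdot)$ is the beta function,
$$
H:=d+\frac12,\qquad \sigma_d^2:=\frac{B(d,1-2d)}{d(1+2d)},
$$
and $\to_{D[0,1]}$ is weak convergence in the Skorohod space. The fractional Brownian motion
$B_H$ is the continuous centered Gaussian process with covariance
$\frac12(\tau_1^{2H}+\tau_2^{2H}-|\tau_1-\tau_2|^{2H})$.

Grublyt\.e and Surgailis \cite{GS} constructed nonlinear processes with the same two
properties. These have the form $X_t=\sum_{s\le t}\zeta_sg_{s,t}$, where the coefficient
$g_{s,t}$ is a function of $\zeta_{s+1},\dots,\zeta_t$ determined by a {\it projective
stochastic equation}. Their main results are a solvability theorem (Theorem 4.3) and long
memory theorems for two types of equations (Theorems 8.1 and 8.2); the numbers refer to the
arXiv version. The proofs of the last two take the linear case of (\ref{cov})--(\ref{fclt})
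as known and treat each equation separately. The covariance is compared with that of a linear
process through three remainder series for the first equation and four for the second. For the
second equation, the partial sums need a further estimate of a triple sum, which is split
according to the distance from the diagonal.

The present note replaces these estimates by one computation. Consider all processes of the
above form for which
\begin{equation}\label{crit}
(k+1)^{1-d}g_{-k,0}\ \to\ W\quad\mbox{in } L^2,\qquad k\to\infty,
\end{equation}
for some r.v.\ $W$. For such a process, dominated convergence gives (\ref{cov}) with $m=\E W$.
These processes form a vector space, $m$ is a linear functional on it, and the value $m=0$ is
allowed. So if $\{Y_t\}$ is a linear process with the same $m$ as $\{X_t\}$, then (\ref{cov})
for $\{X_t-Y_t\}$ already says that the difference is negligible. The partial sums of $\{Y_t\}$
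are sums of independent r.v.'s with weights $O(n^{-1/2})$ after normalization, hence
asymptotically normal. For each of the two equations, checking (\ref{crit}) takes one line.
Beyond elementary probability we use only the usual moment criterion for weak convergence in
$D[0,1]$.

Sec.~2 fixes the notation and records an orthogonality relation. Sec.~3 solves the equations.
Sec.~4 proves that (\ref{crit}) implies (\ref{cov})--(\ref{fclt}) (Theorem \ref{main}) and
deduces the two long memory theorems of \cite{GS} (Theorems \ref{LM1} and \ref{LM2}). It ends
with an example that these theorems do not cover.

Several ingredients are taken from \cite{GS}: the recursion and the second moment inequality in
Theorem \ref{exist}, the idea of approximating by a linear process, the use of independence in
(\ref{indep}), and the Lipschitz estimate in Theorem \ref{LM1}. Condition (\ref{crit})
formalizes a heuristic in the Introduction of that paper. Our contribution is to make
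(\ref{crit}) the only hypothesis, so that the covariance limit also serves as the error bound.
The treatment of weighted i.i.d.\ sums and of tightness is classical; see \cite{Dav} and
\cite{IL}. Among related works, \cite{WS} and \cite{DMP} obtain fractional Brownian limits for
deterministic filters of weakly dependent sequences. In \cite{DGS} the coefficient of $\zeta_s$
is random, but it depends on the innovations before time $s$ rather than after it.

\section{Projective processes}

Let $\{\zeta_s,s\in\Z\}$ be i.i.d., $\E\zeta_0=0$, $\E\zeta_0^2=1$. Write
${\cal F}_{[s,t]}:=\sigma\{\zeta_u:s\le u\le t\}$ (trivial if $s>t$),
$\E_{[s,t]}:=\E[\,\cdot\,|{\cal F}_{[s,t]}]$ and $\|\xi\|:=(\E\xi^2)^{1/2}$. Empty sums are
zero, empty products are one, and $C$ stands for constants.

Let $\xi,\eta\in L^2$ be functions of $\{\zeta_v,v>s\}$ and $\{\zeta_v,v>u\}$, respectively.
Then
\begin{equation}\label{orth}
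\E[\zeta_s\xi\,\zeta_u\eta]\ =\ \1(s=u)\,\E[\xi\eta],
\end{equation}
because the earliest innovation in the product is independent of all later ones.

Following \cite{GS}, a {\it projective process} is a process of the form
\begin{equation}\label{pp}
X_t=\E X_t+\sum_{s\le t}\zeta_sg_{s,t},\qquad t\in\Z,
\end{equation}
where $g_{s,t}$ is ${\cal F}_{[s+1,t]}$-measurable and $\sum_{s\le t}\|g_{s,t}\|^2<\infty$.
By (\ref{orth}) the series is orthogonal and
${\rm Var}(X_t)=\sum_{s\le t}\|g_{s,t}\|^2$. Applied to the difference of two representations,
this identity shows that the coefficients $g_{s,t}$ are a.s.\ unique. For $u<s$ the variable
$\zeta_u$ is centered and independent of ${\cal F}_{[u+1,t]}\supset{\cal F}_{[s,t]}$, so that
\begin{equation}\label{proj}
\E_{[s,t]}X_t=\E X_t+\sum_{s\le u\le t}\zeta_ug_{u,t}.
\end{equation}
The process (\ref{pp}) is a {\it projective moving average} if its mean is constant and
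$g_{s,t}=g_{t-s}(\zeta_{s+1},\dots,\zeta_t)$ for some nonrandom measurable functions $g_k$,
$k\ge0$. It is then strictly stationary.

\section{Projective stochastic equations}

Let $Q:\R\to\R$ be measurable and let $\mu$, $\alpha_i$, $\beta_{i,j}$ $(i\ge0,\ j\ge1)$ be
real numbers. We study the equations
\begin{equation}\label{eqI}
X_t=\mu+\sum_{s\le t}\zeta_s\,Q\Big(\alpha_{t-s}+\sum_{s<u\le t}\beta_{t-u,u-s}
\big(\E_{[u,t]}X_t-\E_{[u+1,t]}X_t\big)\Big)
\end{equation}
and
\begin{equation}\label{eqII}
X_t=\sum_{s\le t}\zeta_s\,\alpha_{t-s}\,Q\big(\E_{[s+1,t]}X_t\big).
\end{equation}
A {\it solution} is a projective process such that, for every $t$, the multipliers of the
$\zeta_s$ on the r.h.s.\ have summable second moments and the equality holds. For $c_Q>0$ put
\begin{equation}\label{KQ}
K_Q:=\sum_{p\ge0}\ \sum_{0\le k_0<\dots<k_p}c_Q^{2p+2}\,\alpha_{k_0}^2
\prod_{l=1}^p\beta^2_{k_{l-1},\,k_l-k_{l-1}}.
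\end{equation}

\begin{theorem}[{\cite[Thm.~4.3]{GS}}]\label{exist}
Let $|Q(x)|\le c_Q|x|$ for all $x\in\R$.

\noindent (i) If $K_Q<\infty$, equation (\ref{eqI}) has exactly one solution. It is the
projective moving average with mean $\mu$ and coefficients
\begin{equation}\label{rec}
g_{t-k,t}=Q(\alpha_k+V_{k,t}),\qquad
V_{k,t}:=\sum_{0\le i<k}\beta_{i,k-i}\,\zeta_{t-i}\,g_{t-i,t},\qquad k\ge0.
\end{equation}
Equivalently, it is the nested Volterra series
$$
X_t=\mu+\sum_{s_1\le t}\zeta_{s_1}Q\Big(\alpha_{t-s_1}+\sum_{s_1<s_2\le t}\zeta_{s_2}
\beta_{t-s_2,s_2-s_1}Q\Big(\alpha_{t-s_2}+\sum_{s_2<s_3\le t}\cdots\Big)\Big).
$$
(ii) If $Q(x)=c_Qx$ and $K_Q=\infty$, equation (\ref{eqI}) has no solution.
\end{theorem}

\begin{proof}
By (\ref{proj}) and the uniqueness of coefficients, a projective process solves (\ref{eqI}) if
and only if its mean is $\mu$ and (\ref{rec}) holds. The recursion (\ref{rec}) determines
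$g_{t-k,t}$ successively for $k=0,1,\dots$ as a function of $\zeta_{t-k+1},\dots,\zeta_t$, and
this function is the same for all $t$. Hence there is at most one solution, it is a projective
moving average, and it exists if and only if the numbers $v_k:=\|g_{-k,0}\|^2$ are summable.

Let $w_k$ be the sum of the finitely many terms in (\ref{KQ}) with $k_p=k$. Deleting the last
element of the chain $k_0<\dots<k_p$ gives the first of the relations
$$
w_k=c_Q^2\Big(\alpha_k^2+\sum_{i<k}\beta_{i,k-i}^2w_i\Big),\qquad
v_k\le c_Q^2\Big(\alpha_k^2+\sum_{i<k}\beta_{i,k-i}^2v_i\Big).
$$
The second follows from (\ref{rec}) and (\ref{orth}), and is an equality if $Q(x)=c_Qx$. By
induction, $v_k\le w_k$, with equality if $Q(x)=c_Qx$. Since $\sum_kw_k=K_Q$, this proves
existence in (i) and nonexistence in (ii). The nested series is (\ref{rec}) substituted into
itself; for each $s_1$ the substitution stops after at most $t-s_1$ steps.
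\end{proof}

\begin{proposition}[{cf.\ \cite[Sec.~7]{GS}}]\label{existII}
Let $Q(x)^2\le c_0^2+c_1^2x^2$ for all $x\in\R$, and let $\sum_k\alpha_k^2<\infty$. Then
(\ref{eqII}) has exactly one solution, and it is a projective moving average with zero mean.
\end{proposition}

\begin{proof}
Now the recursion is $g_{t-k,t}=\alpha_kQ(V_{k,t})$, where $V_{k,t}$ is as in (\ref{rec}) with
$\beta_{i,j}\equiv1$. As before, only summability needs to be checked. Put
$u_k:=1+\|V_{k,0}\|^2=1+\sum_{i<k}\|g_{-i,0}\|^2$ and $c:=\max(c_0^2,c_1^2)$. Then
$u_{k+1}\le(1+c\alpha_k^2)u_k$, and so $\sup_ku_k\le\exp(c\sum_k\alpha_k^2)<\infty$.
\end{proof}

\section{Long memory}

Throughout this section $0<d<1/2$.

\begin{theorem}\label{main}
Let $\{X_t\}$ be a projective moving average with zero mean satisfying (\ref{crit}). Then
(\ref{cov}) and (\ref{fclt}) hold with $m=\E W$.
\end{theorem}

\begin{proof}
{\it Covariance.} Put $W_{k,t}:=(k+1)^{1-d}g_{t-k,t}$. The law of the sequence
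$(W_{k,t})_{k\ge0}$ does not depend on $t$, and $M:=\sup_k\|W_{k,0}\|<\infty$. By (\ref{orth}),
for $t\ge1$,
$$
\E X_0X_t=\sum_{k\ge0}(k+1)^{d-1}(k+1+t)^{d-1}R(k,t),\qquad R(k,t):=\E[W_{k,0}W_{k+t,t}],
$$
and $|R(k,t)|\le M^2$. The variable $W_{t,t}$ is a function of $\zeta_1,\dots,\zeta_t$ and so is
independent of $W_{k,0}$. Therefore
\begin{equation}\label{indep}
\big|R(k,t)-\E W_{k,0}\,\E W_{t,0}\big|=\big|\E[W_{k,0}(W_{k+t,t}-W_{t,t})]\big|
\le M\|W_{k+t,0}-W_{t,0}\|,
\end{equation}
and (\ref{crit}) yields $R(k,t)\to m^2$ as $k,t\to\infty$. For $x>0$ let $x_t:=([tx]+1)/t$, so
that $x_t\ge x$ and $x_t\to x$. By dominated convergence, with majorant
$M^2x^{d-1}(1+x)^{d-1}$,
$$
t^{1-2d}\,\E X_0X_t=\int_0^\infty x_t^{d-1}(1+x_t)^{d-1}R([tx],t)\,{\rm d}x\ \to\
m^2\int_0^\infty x^{d-1}(1+x)^{d-1}{\rm d}x.
$$
The last integral equals $B(d,1-2d)$, which proves (\ref{cov}).

Let $S_n:=\sum_{t=1}^nX_t$. Since $\sum_{t=1}^n(n-t)t^{2d-1}\sim n^{2H}/(2d(1+2d))$, summing
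(\ref{cov}) gives
\begin{equation}\label{var}
\|S_n\|^2=n\E X_0^2+2\sum_{t=1}^n(n-t)\E X_0X_t=\big(m^2\sigma_d^2+o(1)\big)n^{2H}.
\end{equation}

{\it Finite-dimensional distributions.} Let $Y_t:=m\sum_{k\ge0}(k+1)^{d-1}\zeta_{t-k}$. The
projective moving average $\{X_t-Y_t\}$ satisfies (\ref{crit}) with the limit $W-m$, whose mean
is zero. For this process (\ref{var}) reads
\begin{equation}\label{red}
\Big\|\sum_{t=1}^n(X_t-Y_t)\Big\|=o(n^H).
\end{equation}
Fix finitely many $\theta_j\in\R$, $\tau_j\in[0,1]$, and let
$L_n:=n^{-H}\sum_j\theta_jS_{[n\tau_j]}$. By stationarity,
$2\E S_aS_b=\|S_a\|^2+\|S_b\|^2-\|S_{|a-b|}\|^2$. So (\ref{var}) shows that $\E L_n^2$ tends to
the variance $v$ of $|m|\sigma_d\sum_j\theta_jB_H(\tau_j)$. By (\ref{red}), replacing $X_t$ with
$Y_t$ changes $L_n$ by $o(1)$ in $L^2$. It turns $L_n$ into a sum $\sum_sa_{n,s}\zeta_s$ with
nonrandom weights, where
$$
\sum_sa_{n,s}^2\to v,\qquad \sup_s|a_{n,s}|\le Cn^{-H}\sum_{k=1}^nk^{d-1}\le Cn^{-1/2}.
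$$
Since $\log\E e^{{\rm i}z\zeta_0}=-z^2/2+o(z^2)$ as $z\to0$, the characteristic function
$\prod_s\E e^{{\rm i}za_{n,s}\zeta_0}$ of this sum tends to $e^{-vz^2/2}$. Hence
$L_n\to{\cal N}(0,v)$ in law, and the finite-dimensional distributions in (\ref{fclt}) converge.

{\it Tightness.} We use the following criterion \cite[Thm.~15.6]{Bil}. Suppose that the
finite-dimensional distributions of random elements $\xi_n$ of $D[0,1]$ converge to those of a
continuous process $\xi$, and that for some $C$ and $\gamma>1$,
$$
\E\big[|\xi_n(\tau)-\xi_n(\tau_1)|\,|\xi_n(\tau_2)-\xi_n(\tau)|\big]\le C(\tau_2-\tau_1)^\gamma,
\qquad n\ge1,\quad 0\le\tau_1\le\tau\le\tau_2\le1.
$$
Then $\xi_n\to_{D[0,1]}\xi$. Take $\xi_n(\tau):=n^{-H}S_{[n\tau]}$. If $\tau_2-\tau_1<1/n$, one
of the two increments vanishes. Otherwise each increment has at most $2n(\tau_2-\tau_1)$
summands, and the Cauchy--Schwarz inequality with (\ref{var}) gives the bound with
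$\gamma=2H>1$. This proves (\ref{fclt}).
\end{proof}

\begin{theorem}[{\cite[Thm.~8.1]{GS}}]\label{LM1}
Let $\{X_t\}$ be the solution of (\ref{eqI}) with $\mu=0$, under the conditions of
Theorem \ref{exist}\,(i). Suppose that $|Q(x)-Q(y)|\le c_L|x-y|$ for all $x,y\in\R$ and that,
for some $\kappa>0$,
\begin{equation}\label{hyp}
Q(\alpha_k)\sim\kappa k^{d-1},\qquad
\bar\beta_k:=\max_{0\le i<k}|\beta_{i,k-i}|=o(k^{d-1}),\qquad k\to\infty.
\end{equation}
Then (\ref{cov}) and (\ref{fclt}) hold with $m=\kappa$.
\end{theorem}

\begin{proof}
By (\ref{rec}) and (\ref{orth}),
$$
\|g_{-k,0}-Q(\alpha_k)\|\le c_L\|V_{k,0}\|\le c_L\bar\beta_k\|X_0\|=o(k^{d-1}).
$$
Thus Theorem \ref{main} applies with $W=\kappa$.
\end{proof}

\begin{theorem}[{\cite[Thm.~8.2]{GS}}]\label{LM2}
Let $\{X_t\}$ be the solution of (\ref{eqII}), where $Q(x)^2\le c_0^2+c_1^2x^2$ and
$\alpha_k\sim k^{d-1}$. Suppose that $\|Q(\E_{[s,0]}X_0)-Q(X_0)\|\to0$ as $s\to-\infty$. Then
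(\ref{cov}) and (\ref{fclt}) hold with $m=\E Q(X_0)$.
\end{theorem}

\begin{proof}
The solution is a projective moving average by Proposition \ref{existII}, and
$$
(k+1)^{1-d}g_{-k,0}=(k+1)^{1-d}\alpha_k\,Q(\E_{[1-k,0]}X_0)\ \to\ Q(X_0)\quad\mbox{in } L^2.
$$
Thus Theorem \ref{main} applies with $W=Q(X_0)$.
\end{proof}

\begin{remark}{\rm
In the arXiv version of \cite{GS}, the constants of Theorems 8.1 and 8.2 are printed with
$B(d,1-d)$. This is a misprint for $B(d,1-2d)$, the value given for linear processes in the
Introduction of that paper. If $\E Q(X_0)=0$, Theorem \ref{LM2} says that the limits in
(\ref{cov}) and (\ref{fclt}) are zero.}
\end{remark}

\begin{example}{\rm
Theorem \ref{main} also covers some equations on the boundary of condition (\ref{hyp}). In
(\ref{eqI}) take $\mu=0$, $Q(x)=\max(x,0)$ and $\beta_{i,j}=\beta_{i+j}$, where
$\alpha_k\sim\kappa k^{d-1}$ and $\beta_k\sim\lambda k^{d-1}$ with $\kappa>0$, $\lambda\ne0$.
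With $c_Q=1$ we have $K_Q\le\sum_i\alpha_i^2\prod_{k\ge1}(1+\beta_k^2)<\infty$, so the solution
exists. Since $Q$ is Lipschitz and positively homogeneous, (\ref{proj}) and (\ref{rec}) give
$$
(k+1)^{1-d}g_{-k,0}=Q\big((k+1)^{1-d}(\alpha_k+\beta_k\E_{[1-k,0]}X_0)\big)\ \to\
Q(\kappa+\lambda X_0)\quad\mbox{in } L^2.
$$
Hence (\ref{cov}) and (\ref{fclt}) hold with $m=\E\max(\kappa+\lambda X_0,0)$. This exceeds
$\kappa$ whenever $\P(\kappa+\lambda X_0<0)>0$. That is the case for Gaussian innovations and
$\alpha_0>0$, because $\E[X_0|\zeta_0]=\alpha_0\zeta_0$ is then unbounded in both directions.
Consequently, $o(k^{d-1})$ in (\ref{hyp}) cannot be weakened to $O(k^{d-1})$ without changing the
conclusion of Theorem \ref{LM1}.}
\end{example}

\end{document}
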